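\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}[1]{\mathbf{P}^{#1}}
\newcommand{\ch}{\operatorname{ch}_2}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title[Moving quadrics with arbitrary base points]{Equations of parametric surfaces with arbitrary base points via moving quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
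Let $\phi:\proj{1}\times\proj{1}\dashrightarrow\proj{3}$ parametrize a surface $S$ in bidegree $(m,n)$, and put $d=\deg\phi\cdot\deg S$. We prove that the method of moving planes and moving quadrics, applied with vector valued blending functions, always yields a square matrix whose determinant is a power of the implicit equation of $S$. No condition is placed on the base points. The size of the matrix is at most $d$ times a constant that depends only on the ratio $2mn/d$, whatever the number, position and multiplicities of the base points. In particular, of the conditions imposed by Adkins, Hoffman and Wang, the bound on the total multiplicity alone guarantees a matrix of size at most $128d$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Sederberg and Chen \cite{SC} proposed to compute the implicit equation of a rational surface as the determinant of a small matrix of linear and quadratic syzygies. In their experiments the method continued to work at base points, where resultants vanish identically. Explaining this has been a main problem of the subject ever since; see \cite{C,BC} for its history.

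Let $R=\C[s,u,t,v]$ with its usual bigrading. Let $a_0,\dots,a_3\in R_{m,n}$ have no common factor, let $I=\langle a_0,\dots,a_3\rangle$, and suppose that the closed image of
\[
\phi=[a_0,a_1,a_2,a_3]:X=\proj{1}\times\proj{1}\dashrightarrow\proj{3}
\]
is a surface $S$. Its irreducible equation is denoted by $f$. If $e$ is the sum of the Hilbert--Samuel multiplicities of $I$ at the base points, we put
\[
d=\deg\phi\cdot\deg S=2mn-e,\qquad \rho=\frac{2mn}{d}\ge 1 .
\]
Thus $\rho$ is the factor by which the base points lower the degree.

\begin{Def}
Let $b_1,\dots,b_N$ be bihomogeneous elements of $R^r$, called \emph{blending functions}. An expression $\sum G_i(x_0,\dots,x_3)\,b_i$ with homogeneous $G_i$ is a \emph{moving plane} or a \emph{moving quadric} if the largest degree of the $G_i$ is $1$ or $2$, respectively. It \emph{follows} $\phi$ if $\sum G_i(a_0,\dots,a_3)\,b_i=0$.
\end{Def}

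Classically $r=1$, and the $b_i$ are the monomials of bidegree $(m-1,n-1)$. Cox, Goldman and Zhang \cite{CGZ} justified the method, under a rank condition, for maps without base points. Bus\'e, Cox and D'Andrea \cite{BCD} admitted certain base points on $\proj{2}$. Our starting point is the corresponding theorem of Adkins, Hoffman and Wang.

\begin{thm}[\cite{AHW}]\label{T:AHW}
Suppose that $\phi$ is generically one-to-one, that the $a_i$ are linearly independent, and that
\begin{enumerate}
\item $e\le mn$;
\item every base point is a local complete intersection;
\item $\dim_\C(R/I)_{2m-1,2n-1}=e$;
\item three general linear combinations of the $a_i$ have no syzygy of bidegree $(m-1,n-1)$.
\end{enumerate}
Then $f$ is the determinant of a matrix formed from $e$ moving planes and $mn-e$ moving quadrics.
\end{thm}

Bus\'e and Chen \cite{BC} removed (1) and (3) by varying the bidegree. They keep (2), their matrix is square only under an analogue of (4), and they give an example in which no bidegree produces a determinantal formula. Chen and Wang \cite{CW} recently removed (2) by taking the blending functions from a coefficient ideal. They obtain $f^{\deg\phi}$ as the greatest common divisor of the maximal minors of a matrix, and again show that the matrix is square under a vanishing condition on syzygies.

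Square formulas for powers of $f$ correspond to maximal Cohen--Macaulay modules \cite{Be,ES}. Some power of any form is a linear determinant \cite{BH}, but the exponent in that construction grows at least exponentially with the degree for a dense form. Smooth rational surfaces with $H^1(\OO(1))=0$ have Pfaffian formulas \cite{Ca}; see \cite{AC} for the difficulties that arise without this vanishing. Anghel \cite{An} has shown that some polarized surfaces of general type carry no arithmetically Cohen--Macaulay bundle at all.

Our aim is a square matrix of moving planes and quadrics, of controlled size, for \emph{every} $\phi$. Theorem \ref{T:main} shows that for each positive integer
\[
k\ge\min\{e,\,16\rho^2\}
\]
there is such a matrix $M$, of size at most $2kd$, with $|M|=f^{2k\deg\phi}$. The blending functions are $2k$-tuples of adjoint forms, subject to generic linear conditions at the base points. When $\rho$ is bounded, the size is linear in $d$. This is the best possible order for a generically one-to-one map, since entries of degree at most $2$ force a size of at least $d/2$. In particular, hypothesis (1) of Theorem \ref{T:AHW} by itself allows $k=64$. The price is that we obtain a power of $f$ rather than $f$.

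The proof counts the bad choices of the linear conditions, in the manner of Crawley-Boevey \cite{CB} and Popa \cite{Po}. The count requires a bound on certain families of submodules of a finite module attached to the base points. We obtain it from a dichotomy of Reider's type \cite{Re}: either a submodule imposes many conditions, or it comes from a curve with small invariants. Section \ref{S:stab} proves the dichotomy, Section \ref{S:finite} deduces the bound, and Section \ref{S:main} constructs $M$.

\section{Semistable sheaves and change of polarization}\label{S:stab}

Let $\pi:Y\to X$ be obtained by blowing up all base points, including the infinitely near ones. Let $E_i$ be the total transforms of the exceptional curves, and write
\[
I\OO_Y=\OO_Y(-E),\qquad E=\sum m_iE_i,\qquad \Delta=\sum E_i ,
\]
so that $e=\sum m_i^2$. Put $H_0=\pi^*\OO(m,n)$ and $H=H_0-E$. The $a_i$ generate $\OO_Y(H)$, and
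\[
H^2=d,\qquad H_0^2=H_0\cdot H=\rho d,\qquad e=(\rho-1)d .
\]
Both $H_0$ and $H$ are nef and big. By Bertini's theorem, a general linear combination of the $a_i$ defines a smooth irreducible curve $C\in|H|$. In this section and the next we assume that $e>0$.

We call a sheaf \emph{acyclic} if all of its cohomology vanishes. Since $R\pi_*\OO_Y=R\pi_*\OO_Y(\Delta)=\OO_X$, the line bundles
\[
P=\pi^*\OO(-1,-1),\qquad P'=P(\Delta)
\]
are acyclic. Moreover $P\otimes P'=\omega_Y$. Hence Riemann--Roch gives, for every coherent sheaf $\mc{T}$,
\begin{equation}\label{E:ch}
2\ch(\mc{T})=\chi(\mc{T}\otimes P)+\chi(\mc{T}\otimes P') .
\end{equation}

For rational $t\in[0,1]$ let $H_t=H_0-tE$ and $\deg_t\mc{T}=c_1(\mc{T})\cdot H_t$. Thus $H_1=H$. Semistability means slope semistability, and semistable sheaves are torsion free.

\begin{thm}[Bogomolov]\label{T:bog}
If $\mc{T}$ is $H_t$-semistable of rank $b$, then $2b\,\ch(\mc{T})\le c_1(\mc{T})^2$.
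\end{thm}

\begin{proof}
Otherwise \cite[Theorem 7.3.3]{HL} gives a subsheaf $\mc{T}'$, of rank $b'$, for which $c_1(\mc{T}')/b'-c_1(\mc{T})/b$ lies in the open positive cone. Such a class meets the nef and big class $H_t$ positively.
\end{proof}

By the Hodge index theorem, an $H$-semistable sheaf of rank $b$ and $H$-slope $\mu$ therefore satisfies
\begin{equation}\label{E:bog}
2d\,\ch(\mc{T})\le b\mu^2 .
\end{equation}

We will move the polarization from $H_0$ to $H$, a device familiar from Langer's work \cite{La}. For the subsheaves of a fixed sheaf, the pairs $(\deg_0,\deg_1)$ form a subset of $\Z^2$ that is bounded above, and such a set has finitely many maximal elements. So the largest value of $\deg_t$ on subsheaves of a given rank is the maximum of finitely many affine functions of $t$. Consider one of the conditions ``$H_t$-semistable'', ``all subsheaves have $\deg_t\le0$'', and ``all quotients have $\deg_t\ge0$''. If it holds for some $t$ but not for $t=1$, then there is a last $t$ for which it holds. This $t$ is rational, and there equality is attained by a subsheaf or quotient that violates the condition at $1$.

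\begin{Def}
A sheaf is \emph{neutral} if, for some $t$, it is $H_t$-semistable and has $\deg_t=0$.
\end{Def}

\begin{lem}\label{L:neutral}
A neutral sheaf $\mc{T}$ has a filtration with $H$-semistable factors whose ranks $b_i$ and $H$-slopes $\mu_i$ satisfy
\[
\sum b_i\mu_i^2\le-2e\,\ch(\mc{T}).
\]
In particular $\ch(\mc{T})\le0$.
\end{lem}

\begin{proof}
Put $q(\alpha)=(\alpha\cdot H)^2+e\,\alpha^2$. We have
\[
0<H\cdot H_t=2mn-te\le 2mn-t^2e=H_t^2,
\]
so $(H\cdot H_t)^2/H_t^2-d\le e$. The intersection form is negative definite on $H_t^\perp$. The Cauchy--Schwarz inequality, applied to $\alpha$ and the projection of $H$ to $H_t^\perp$, shows that
\begin{equation}\label{E:q}
q(\alpha)\le0\quad\text{whenever }\alpha\cdot H_t=0 .
\end{equation}

For $\mc{T}$ of rank $b>0$ let $\Phi(\mc{T})=q(c_1(\mc{T}))/b-2e\,\ch(\mc{T})$. We claim that every $H_t$-semistable sheaf has a filtration with $H$-semistable factors and $\sum b_i\mu_i^2\le\Phi(\mc{T})$. If $\mc{T}$ is $H$-semistable, this is Theorem \ref{T:bog}. Otherwise let $t$ be the last value for which $\mc{T}$ is semistable. Then $\mc{T}$ is an extension of two $H_t$-semistable sheaves $\mc{T}'$, $\mc{T}''$ of equal $H_t$-slope and of smaller ranks $b'$, $b''$. By \eqref{E:q},
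\[
\Phi(\mc{T}')+\Phi(\mc{T}'')-\Phi(\mc{T})
=\frac{b'b''}{b}\,q\Bigl(\frac{c_1(\mc{T}')}{b'}-\frac{c_1(\mc{T}'')}{b''}\Bigr)\le0,
\]
and the claim follows by induction on the rank. If $\mc{T}$ is neutral, then $q(c_1(\mc{T}))\le0$, again by \eqref{E:q}.
\end{proof}

\begin{lem}\label{L:move}
\begin{enumerate}
\item Let $\mc{N}$ be torsion free, with all subsheaves of $\deg_t\le0$. Then $\mc{N}$ has a torsion free quotient with all subsheaves of $\deg_1\le0$, such that the kernel has a filtration with neutral factors.
\item Let $\mc{G}$ be coherent, with all quotients of $\deg_t\ge0$. Then there is a subsheaf $\mc{G}'$ with all quotients of $\deg_1\ge0$, such that $\mc{G}/\mc{G}'$ has a filtration with neutral factors.
\end{enumerate}
\end{lem}

\begin{proof}
Increase $t$ to the last value for which the hypothesis holds. If $t=1$ we are done. Otherwise, in (1) there is a nonzero subsheaf of $\deg_t=0$. Its saturation is neutral, and the quotient by the saturation satisfies the hypothesis at $t$. In (2) there is a quotient of positive rank and $\deg_t=0$. Modulo torsion it is neutral, and the kernel of the map from $\mc{G}$ onto this neutral sheaf satisfies the hypothesis at $t$. Both statements follow by induction on the rank.
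\end{proof}

The main result of this section says that an extension with small second Chern character splits once we allow poles along a small curve.

\begin{pro}\label{P:curve}
Let $0\to\OO_Y(-H)\to\mc{N}\to\mc{G}\to0$ be an exact sequence of torsion free sheaves, and let $\delta$ be a real number. Assume that
\begin{enumerate}
\item all quotients of $\mc{G}$ have $\deg_0\ge0$;
\item $H^0(\mc{N}\otimes P')=0$;
\item $2\ch(\mc{G})\ge-\delta$.
\end{enumerate}
Then $\delta\ge0$. If $\delta\le d/(16\rho)$, there is an effective divisor $D$ with
\begin{equation}\label{E:D}
H\cdot D\le d/2,\qquad 2H\cdot D-D^2\le4\rho\delta,
\end{equation}
such that the map $\OO_Y(-H)\to\OO_Y(D-H)$ extends to $\mc{N}$.
\end{pro}

\begin{proof}
\emph{Step 1: removing the positive part of $\mc{N}$.} Let $\mc{N}^+$ be the part of the Harder--Narasimhan filtration of $\mc{N}$ for $H_0$ that has positive slopes. By (2), neither $\mc{N}^+\otimes P'$ nor $\mc{N}^+\otimes P$ has sections. Since $P$ and $P'$ have negative $\deg_0$, there is no nonzero map from $\mc{N}^+$ to either of them. By Serre duality, $H^2$ of both twists vanishes. So $\ch(\mc{N}^+)\le0$ by \eqref{E:ch}.

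Apply Lemma \ref{L:move}(1) to $\mc{N}/\mc{N}^+$. We obtain a torsion free quotient $\overline{\mc{N}}$ of $\mc{N}$, all of whose subsheaves have $\deg_1\le0$. By Lemma \ref{L:neutral},
\begin{equation}\label{E:N}
2\ch(\overline{\mc{N}})\ge2\ch(\mc{N})\ge d-\delta .
\end{equation}
Let $\overline{\mc{G}}$ be the cokernel of the induced map $\iota:\OO_Y(-H)\to\overline{\mc{N}}$. It is a quotient of $\mc{G}$. From now on, degrees, slopes and Harder--Narasimhan filtrations refer to $H$.

\emph{Step 2: quotients of $\overline{\mc{G}}$.} Take $\mc{G}'\subset\overline{\mc{G}}$ as in Lemma \ref{L:move}(2), and let $\mc{N}'\subset\overline{\mc{N}}$ be its preimage. Then $\deg\mc{N}'\ge-d$, and the Harder--Narasimhan factors of $\mc{N}'$ have slopes $\le0$. Their ranks and slopes therefore satisfy $\sum b\mu^2\le(\sum b|\mu|)^2\le d^2$, and \eqref{E:bog} gives $2\ch(\mc{N}')\le d$. With \eqref{E:N} and Lemma \ref{L:neutral} we find
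\[
0\le-2\ch(\overline{\mc{G}}/\mc{G}')\le\delta .
\]
This proves that $\delta\ge0$.

Filter the neutral factors of $\overline{\mc{G}}/\mc{G}'$ as in Lemma \ref{L:neutral}. List the absolute values of the resulting slopes, each repeated according to rank, as $g_1\ge g_2\ge\cdots$, and continue the list by zeros. Then
\[
\Bigl(\sum g_i^2\Bigr)^{1/2}\le\gamma:=\sqrt{e\delta}.
\]
A quotient of $\overline{\mc{G}}$ is filtered by a quotient of $\mc{G}'$ and by quotients of these semistable factors. Hence a quotient of rank $j$ has degree at least $-(g_1+\dots+g_j)$.

\emph{Step 3: the divisor.} Now let $\delta\le d/(16\rho)$, so that $\delta\le d/16$ and $\gamma\le d/4$. List the negatives of the Harder--Narasimhan slopes of $\overline{\mc{N}}$, repeated according to rank, as $\nu_1\ge\nu_2\ge\dots\ge0$. We write $\|\nu\|$ for the Euclidean norm. By \eqref{E:bog} and \eqref{E:N}, $\|\nu\|^2\ge d(d-\delta)$.

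Suppose that $j$ is the rank of the quotient of $\overline{\mc{N}}$ by a term of its filtration. The image of $\iota$ in this quotient has degree $0$ or $-d$, and the cokernel is a quotient of $\overline{\mc{G}}$ of rank at most $j$. So
\begin{equation}\label{E:poly}
\nu_1+\dots+\nu_j\le d+g_1+\dots+g_j ,
\end{equation}
and $g_j$ may be omitted if the image of $\iota$ is nonzero. Multiply \eqref{E:poly} by $\nu_j-\nu_{j+1}$, reading $\nu_{j+1}=0$ at the end, and sum over these $j$. This gives
\[
\|\nu\|^2\le d\nu_1+\sum\nu_ig_i\le d\nu_1+\gamma\|\nu\| .
\]
Since $\|\nu\|\ge\sqrt{d(d-\delta)}\ge\gamma$, it follows that
\[
\nu_1\ge d-\delta-\gamma\ge\tfrac{11}{16}d .
\]

Let $\mc{L}$ be the last Harder--Narasimhan factor of $\overline{\mc{N}}$, and let $b$ be its rank. By \eqref{E:poly}, $\nu_1\le d/b+\gamma/\sqrt b$. As $\frac12+\frac1{4\sqrt2}<\frac{11}{16}$, we have $b=1$. The map $\OO_Y(-H)\to\mc{L}$ is nonzero, for otherwise Step 2 would give $\nu_1\le\gamma$. Thus $\mc{L}^{\vee\vee}=\OO_Y(D-H)$, where $D$ is the divisor of this map, and $\mc{N}\to\mc{L}^{\vee\vee}$ is the required extension. Moreover
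\[
y:=H\cdot D=d-\nu_1\le\delta+\gamma\le d/2 .
\]

\emph{Step 4: the self-intersection.} We may now omit $g_j$ in \eqref{E:poly}, which becomes
\[
\nu_2+\dots+\nu_j\le y+g_1+\dots+g_{j-1}.
\]
For $\nu'=(\nu_2,\nu_3,\dots)$ the same summation gives $\|\nu'\|^2\le(y+\gamma)\|\nu'\|$, so $\|\nu'\|\le\delta+2\gamma$. By \eqref{E:N} and \eqref{E:bog},
\[
d-\delta\le(D-H)^2+\|\nu'\|^2/d .
\]
Therefore
\[
2y-D^2\le\delta+\frac{\delta(\delta+4\gamma)}{d}+\frac{4e\delta}{d}
\le\Bigl(1+\frac{17}{16}+4(\rho-1)\Bigr)\delta\le4\rho\delta .\qedhere
\]
\end{proof}

\section{Finite modules at the base points}\label{S:finite}

We regard $\Delta$ as a possibly nonreduced curve, and we trivialize $P|_\Delta$ by a form of bidegree $(1,1)$ that vanishes at no base point. Then $P'|_\Delta=\omega_Y|_\Delta=\OO_\Delta(\Delta)$. This sheaf is acyclic, being $P'/P$. Also $H^1(\OO_\Delta)=0$, because $R^1\pi_*\OO_Y=0$. Put
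\[
B=H^0(\OO_\Delta),\qquad V=H^1\bigl(P'(-H)|_\Delta\bigr),\qquad Z=H^1\bigl(Y,P'(-H)\bigr).
\]
Then $B$ is a finite dimensional commutative algebra and $V$ is a $B$-module.

\begin{lem}\label{L:basic}
The restriction map $Z\to V$ is injective, and $H^0(P'(-H)|_\Delta)=0$.
\end{lem}

\begin{proof}
The kernel is a quotient of $H^1(P(-H))$. This group is zero by the Kawamata--Viehweg theorem, since $P^{-1}(H)$ is nef and big. A general section of $\OO_Y(H)$ vanishes on no component of $\Delta$, so it embeds $P'(-H)|_\Delta$ in the acyclic sheaf $P'|_\Delta$.
\end{proof}

We identify $Z$ with a linear subspace of $V$. It need not be a submodule.

\begin{Def}
A nonzero $B$-submodule $U\subset V$ is \emph{spanned} if it is generated by $U\cap Z$. Let $\Sigma_{\sigma,z}$ be the set of spanned submodules with $\dim U=\sigma$ and $\dim(U\cap Z)=z$. It is a constructible subset of a Grassmannian of $V$.
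\end{Def}

We will bound $\dim\Sigma_{\sigma,z}$ in terms of $\sigma-2z$. The first lemma connects this problem with Section \ref{S:stab}.

\begin{lem}\label{L:ext}
Let $U\in\Sigma_{\sigma,z}$ and $\delta=\sigma-2z$. Then $\delta\ge0$. If $\delta\le d/(16\rho)$, there is an effective divisor $D$ satisfying \eqref{E:D} such that $U\cap Z$ maps to zero in $H^1(P'(D-H))$.
\end{lem}

\begin{proof}
Let $W=U\cap Z$, and let $K$ be the kernel of the surjection $W\otimes_\C B\to U$. Define sheaves by the exact sequence
\[
0\to\mc{K}'\to K\otimes_\C\OO_\Delta\to W\otimes_\C\OO_\Delta\to\mc{Q}\to0,
\]
and let $\mc{K}$ be the image of the middle map. The sheaf $\mc{K}(\Delta)$ is both a subsheaf and a quotient of acyclic sheaves on a curve, so it is acyclic. Hence $\mc{K}'(\Delta)$ and $\mc{Q}(\Delta)$ are acyclic too. Since $H^1(\mc{K})=0$ and $H^0(\mc{K})\supset K$, the space $H^0(\mc{Q})$ is a quotient of $U$. Thus $\chi(\mc{Q})\le\sigma$.

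Let $\mc{G}$ be the kernel of $W\otimes P^{-1}\to\mc{Q}$. There is an exact sequence
\[
0\to W\otimes P'^{-1}\to\mc{G}\to\mc{K}\to0 .
\]
A general curve in $|H_0|$ misses $\Delta$, and $\mc{G}$ is globally generated on it. So all quotients of $\mc{G}$ have $\deg_0\ge0$. By \eqref{E:ch},
\[
2\ch(\mc{G})=2z-\chi(\mc{Q})-\chi(\mc{Q}(\Delta))\ge-\delta .
\]

The inclusion $W\subset Z$ is a class $\zeta\in\Ext^1(W\otimes P'^{-1},\OO_Y(-H))$. We claim that it lifts to $\Ext^1(\mc{G},\OO_Y(-H))$. There is an isomorphism of $B$-modules
\[
\Ext^2(\OO_\Delta,\OO_Y(-H))=H^1(\OO_\Delta(\Delta-H))=V .
\]
Under it, the obstruction to lifting $\zeta$ to $W\otimes P^{-1}$ is, up to sign, the inclusion $W\subset V$. The obstruction to lifting $\zeta$ to $\mc{G}$ is the restriction of this class to $\mc{K}$. By the definition of $K$, it lies in the kernel of
\[
\Ext^2(\mc{K},\OO_Y(-H))\to\Ext^2(K\otimes\OO_\Delta,\OO_Y(-H)).
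\]
This kernel is a quotient of $\Ext^1(\mc{K}',\OO_Y(-H))$, which is dual to $H^1(\mc{K}'(\Delta+H))$. The latter group is zero, because $\mc{K}'(\Delta+H)$ is a quotient of $\mc{K}'(\Delta)^4$. This proves the claim.

A lift of $\zeta$ defines an extension $0\to\OO_Y(-H)\to\mc{N}\to\mc{G}\to0$. Since
\[
W\otimes\OO_Y\subset\mc{G}\otimes P'\subset W\otimes\OO_Y(\Delta),
\]
we have $H^0(\mc{G}\otimes P')=W$. The connecting map from this space to $Z$ is the inclusion, and $H^0(P'(-H))=0$. Hence $H^0(\mc{N}\otimes P')=0$, and Proposition \ref{P:curve} applies. For the divisor $D$ that it provides, the image of $\zeta$ in $\Ext^1(W\otimes P'^{-1},\OO_Y(D-H))$ is zero, as required.
\end{proof}

We need two facts about ideals on $X$. First, the ideals of colength $l\ge1$ in the local ring of a point of a smooth surface form a variety of dimension $l-1$ \cite{Br}. Hence \emph{the ideals containing a fixed ideal of colength $\lambda$ in $\OO_X$ form a variety of dimension at most $\lambda$}.

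Second, let $D=\pi^*D_X-\sum\ell_iE_i$ be any divisor on $Y$. Since $\chi(\pi_*\OO_Y(D))\ge\chi(\OO_Y(D))$, Riemann--Roch gives
\begin{equation}\label{E:col}
\operatorname{length}\bigl(\OO_X(D_X)/\pi_*\OO_Y(D)\bigr)\le\sum\frac{\ell_i(\ell_i+1)}2\le\sum\ell_i^2 .
\end{equation}

In the next lemma, finite $B$-modules are viewed as sheaves of finite length on $X$.

\begin{lem}\label{L:count}
\begin{enumerate}
\item The $B$-submodules of $V$ form a variety of dimension at most $e$.
\item Let $D=\pi^*D_X-\sum\ell_iE_i$ be effective. The spanned submodules $U$ for which $U\cap Z$ maps to zero in $H^1(P'(D-H))$ form a set of dimension at most $H\cdot D+\sum\ell_i^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sheaf $\OO_Y(-E)$ is generated by sections locally over $X$, so $R^1\pi_*\OO_Y(-E)=0$. Serre duality on $\Delta$ gives
\[
V^*\cong H^0(\OO_\Delta(\Delta+H))\cong\pi_*\OO_Y(\Delta-E)/\pi_*\OO_Y(-E).
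\]
Passing to annihilators embeds the submodules of $V$ in the variety of ideals that contain $\pi_*\OO_Y(-E)$. By \eqref{E:col}, this ideal has colength at most $e$.

(2) Let $\mc{M}=\pi_*(P'(D-H)|_D)$, and let $\mc{M}_0\subset\mc{M}$ be the image of $\pi_*(P(D-H)|_D)$. The connecting map, followed by restriction to $\Delta$, is a homomorphism
\[
\theta:\mc{M}\to R^1\pi_*P'(-H)\to V .
\]
It kills $\mc{M}_0$, because $P\to P'|_\Delta$ is zero. For $U$ as in the statement, $U\cap Z$ lies in the image of $\theta$. Hence $U$ is generated by $\theta(\theta^{-1}U)$. So $U$ is determined by the sheaf $\theta^{-1}U$, which lies between $\mc{M}_0$ and $\mc{M}$.

A general section of $\OO_Y(H)$ vanishes on no component of $D$. Since $R^1\pi_*P'=0$, multiplication by it embeds $\mc{M}$ in
\[
\pi_*(P'(D)|_D)=\pi_*P'(D)/\OO_X(-1,-1)\subset\OO_{D_X}(D_X)\otimes\OO_X(-1,-1).
\]
In the same way, it embeds $\mc{M}_0$ in $\pi_*P(D)/\OO_X(-1,-1)$ with colength at most $H\cdot D$. By \eqref{E:col}, $\mc{M}_0$ has colength at most $H\cdot D+\sum\ell_i^2$ in the sheaf on the right of the display. That sheaf is a quotient of a line bundle on $X$. So the sheaves $\theta^{-1}U$ correspond to ideals containing a fixed ideal of at most this colength. The injective map $U\mapsto\theta^{-1}U$ is a morphism on each of finitely many locally closed pieces, and the bound follows.
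\end{proof}

We can now prove the estimate on which the implicitization theorem rests.

\begin{thm}\label{T:dim}
If $\Sigma_{\sigma,z}$ is not empty, then $\sigma\ge2z$ and
\[
\dim\Sigma_{\sigma,z}\le\min\{e,16\rho^2\}\cdot(\sigma-2z).
\]
\end{thm}

\begin{proof}
The integer $\delta=\sigma-2z$ is nonnegative by Lemma \ref{L:ext}. We first show that $\dim\Sigma_{\sigma,z}\le16\rho^2\delta$. If $\delta>d/(16\rho)$, this follows from Lemma \ref{L:count}(1), because $e<\rho d<16\rho^2\delta$.

Let $\delta\le d/(16\rho)$. By Lemma \ref{L:ext}, every $U\in\Sigma_{\sigma,z}$ is among those counted in Lemma \ref{L:count}(2), for some $D$ satisfying \eqref{E:D}. Fix the class of $D$, and put $y=H\cdot D$ and $w=2y-D^2$. As $y<d$, the divisor $D-H$ has no sections. Restriction to $C$ then shows that $\dim|D|\le y$. The submodules that arise from this class therefore form a set of dimension at most $2y+\sum\ell_i^2$.

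Write $D=(y/d)H+D'$ and $H_0=\rho H+H_0'$, with $D'$ and $H_0'$ orthogonal to $H$. Put $\tau^2=-D'^2$ with $\tau\ge0$, and note that $-H_0'^2=\rho(\rho-1)d$. The Hodge index theorem and the Cauchy--Schwarz inequality give
\[
D_X^2\le\frac{(H_0\cdot D)^2}{\rho d}
\le\frac{\bigl(\rho y+\tau\sqrt{\rho(\rho-1)d}\,\bigr)^2}{\rho d}
\le(2\rho-1)\Bigl(\frac{y^2}d+\tau^2\Bigr).
\]
Also $-D^2\le\tau^2$. Since $y\le d/2$, we have $y^2/d+\tau^2=w-2y+2y^2/d\le w-y$. Hence $\sum\ell_i^2=D_X^2-D^2\le2\rho(w-y)$, and
\[
2y+\sum\ell_i^2\le2\rho w\le8\rho^2\delta .
\]
There are only countably many divisor classes, so $\dim\Sigma_{\sigma,z}\le8\rho^2\delta$.

The bound $e\delta$ follows from Lemma \ref{L:count}(1) when $\delta\ge1$, and from the bound just proved when $\delta=0$.
\end{proof}

\section{Base points of arbitrary type and multiplicity}\label{S:main}

We now construct the blending functions. They depend on a positive integer $k$ and on a matrix $\xi\in\Mat_k(B)$. The case $e=0$ is allowed from here on; then $\Delta$, $B$, $V$ and $Z$ are all zero.

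\begin{Def}
The matrix $\xi$ is \emph{admissible} if neither $\xi$ nor its transpose $\xi^T$, acting on $V^k$, sends a nonzero vector of $Z^k$ into $Z^k$.
\end{Def}

\begin{lem}\label{L:adm}
If $k\ge\min\{e,16\rho^2\}$, the admissible matrices form a dense Zariski open subset of $\Mat_k(B)$.
\end{lem}

\begin{proof}
The condition is open, and it suffices to treat the part that concerns $\xi$. Consider the pairs $(\xi,\eta)$ with $0\ne\eta\in Z^k$ and $\xi\eta\in Z^k$. The entries of $\eta$ generate a spanned submodule $U$, and $\eta\in(U\cap Z)^k$. So the vectors $\eta$ with $U\in\Sigma_{\sigma,z}$ form a set of dimension at most $\dim\Sigma_{\sigma,z}+kz$.

For fixed $\eta$, the linear map $\xi\mapsto\xi\eta$ sends $\Mat_k(B)$ onto $U^k$. Thus $\xi\eta\in Z^k$ imposes exactly $k(\sigma-z)$ conditions on $\xi$. The pairs with $U\in\Sigma_{\sigma,z}$ therefore form a set of dimension at most
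\[
\dim\Mat_k(B)+\dim\Sigma_{\sigma,z}-k(\sigma-2z).
\]
By Theorem \ref{T:dim}, this does not exceed $\dim\Mat_k(B)$. Since $\eta$ can be rescaled, the nonempty fibers of the projection to $\Mat_k(B)$ have positive dimension. So the projection is not dominant, and there are only finitely many $(\sigma,z)$.
\end{proof}

Let $\mc{F}_\xi\subset P'^{\oplus k}\oplus P'^{\oplus k}$ be the sheaf of pairs $(\alpha,\beta)$ with $\beta|_\Delta=\xi\,\alpha|_\Delta$. Projection to $\alpha$ gives an exact sequence
\begin{equation}\label{E:F}
0\to P^{\oplus k}\to\mc{F}_\xi\to P'^{\oplus k}\to0,
\end{equation}
so $\mc{F}_\xi$ is an acyclic vector bundle of rank $2k$. Similar extensions of rank two on blown up planes occur in work of Mukai \cite{Mu}.

The pairing $\alpha^T\beta'-\beta^T\alpha'$ between $\mc{F}_\xi$ and $\mc{F}_{\xi^T}$ vanishes along $\Delta$, so it takes values in $P'\otimes P'(-\Delta)=\omega_Y$. It is perfect, since it pairs the subbundle in each sequence \eqref{E:F} perfectly with the quotient in the other. Thus
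\begin{equation}\label{E:dual}
\mc{F}_\xi^\vee\otimes\omega_Y\cong\mc{F}_{\xi^T}.
\end{equation}

\begin{lem}\label{L:acm}
If $\xi$ is admissible, then $H^1(\mc{F}_\xi(jH))=0$ for all $j\in\Z$.
\end{lem}

\begin{proof}
By Lemma \ref{L:basic} and the sequence
\[
0\to\mc{F}_\xi(-H)\to P'(-H)^{\oplus2k}\to\bigl(P'(-H)|_\Delta\bigr)^{\oplus k}\to0,
\]
the group $H^1(\mc{F}_\xi(-H))$ is isomorphic to $\{\eta\in Z^k:\xi\eta\in Z^k\}$, which is zero. The same holds for $\xi^T$. Hence $H^1(\mc{F}_\xi(H))=0$ by \eqref{E:dual} and Serre duality.

Since $H^2(\mc{F}_\xi)=0$, we get $H^1(\mc{F}_\xi(H)|_C)=0$. Multiplying by a section shows that $H^1(\mc{F}_\xi(jH)|_C)=0$ for all $j\ge1$. So $H^1(\mc{F}_\xi((j-1)H))$ maps onto $H^1(\mc{F}_\xi(jH))$ for $j\ge1$, and the lemma follows for $j\ge0$. The negative twists are dual to the positive twists of $\mc{F}_{\xi^T}$.
\end{proof}

Let $A=\C[x_0,\dots,x_3]$, and let
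\[
\Gamma=\bigoplus_j\Gamma_j,\qquad\Gamma_j=H^0(\mc{F}_\xi(jH)),
\]
with $x_i$ acting as multiplication by $a_i$. Concretely, $\Gamma_j$ is a subspace of $R_{jm-1,\,jn-1}^{2k}$. It consists of the tuples $(\alpha,\beta)$ whose entries lie in the adjoint ideal $\pi_*\OO_Y(\Delta-jE)$ of $I^j$ \cite{Li}, and which satisfy the linear conditions $\beta|_\Delta=\xi\,\alpha|_\Delta$.

As blending functions we take a basis of $\Gamma_1$, together with elements of $\Gamma_2$ that form a basis of the cokernel of
\[
MP:\Gamma_1^4\xrightarrow{[a_0\;a_1\;a_2\;a_3]}\Gamma_2 .
\]
Let $c$ be the dimension of this cokernel.

\begin{thm}\label{T:main}
Let $\phi:\proj{1}\times\proj{1}\dashrightarrow\proj{3}$ be any parametrization of a surface $S$, with arbitrary base points. Let $k\ge\min\{e,16\rho^2\}$ be a positive integer, and let $\xi\in\Mat_k(B)$ be general. Then $\dim\Gamma_1=kd$ and $c\le kd$. The relations over $A$ among the $kd+c$ blending functions are freely generated by $c$ moving planes and $kd$ moving quadrics that follow $\phi$. Their coefficients form a square matrix
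\[
M=\begin{bmatrix}L&0\\Q&L'\end{bmatrix}
\]
of size $kd+c\le2kd$, with $L$, $L'$ linear and $Q$ quadratic. Up to a nonzero constant,
\[
|M|=f^{\,2k\deg\phi}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{L:adm}, $\xi$ is admissible. Since $\mc{F}_\xi$ is acyclic, $\Gamma_j=0$ for $j\le0$, and $H^2(\mc{F}_\xi(jH))=0$ for $j\ge0$. By Lemma \ref{L:acm}, \eqref{E:F} and \eqref{E:ch},
\[
\dim\Gamma_j=\chi(\mc{F}_\xi(jH))=kdj^2\qquad(j\ge0).
\]
So $\Gamma$ has Hilbert series $kd(T+T^2)/(1-T)^3$.

Choose general coordinates on $\proj{3}$. Then $x_0$ defines the curve $C$, the form $x_1$ cuts out a finite subscheme $C'\subset C$, and $x_2$ has no zero on $C'$. Multiplication by $x_0$ is injective on $\Gamma$, and Lemma \ref{L:acm} gives
\[
\Gamma/x_0\Gamma=\bigoplus_jH^0(\mc{F}_\xi(jH)|_C).
\]
Multiplication by $x_1$ is injective on this module. Its cokernel embeds in $\bigoplus_jH^0(\mc{F}_\xi(jH)|_{C'})$, on which multiplication by $x_2$ is injective. Thus $x_0,x_1,x_2$ is a regular sequence on $\Gamma$. The quotient $\overline\Gamma$ has dimension $kd$ in degrees $1$ and $2$ and is zero in other degrees.

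It follows that $\Gamma$ is finitely generated, and that its graded Betti numbers are those of $\overline\Gamma$ over $\C[x_3]$. The map $x_3:\overline\Gamma_1\to\overline\Gamma_2$ has the same cokernel as $MP$. So $c\le kd$, and
\[
\overline\Gamma\cong\bigl(\C[x_3]/(x_3^2)\bigr)(-1)^{kd-c}\oplus\C(-1)^c\oplus\C(-2)^c .
\]
The minimal free resolution of $\Gamma$ is therefore
\[
0\to A(-2)^c\oplus A(-3)^{kd}\to A(-1)^{kd}\oplus A(-2)^c\to\Gamma\to0 .
\]
The generators are the blending functions. Writing the relations as rows gives $M$, whose block of degree $0$ vanishes by minimality.

The determinant $|M|$ is a nonzero form of degree $2kd$, and its zero set is the support of $\Gamma$. Since $f(a_0,\dots,a_3)=0$, the form $f$ annihilates $\Gamma$. As $f$ is irreducible, $|M|$ is a constant times a power of $f$. The exponent is $2kd/\deg S=2k\deg\phi$.
\end{proof}

\begin{cor}\label{C:size}
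For every $\phi$, the surface $S$ is defined by the determinant of a square matrix of moving planes and moving quadrics of size at most
\[
\min\{34\rho^2d,\ 24(mn)^{3/2}\}.
\]
If $e\le mn$, then $f^{128\deg\phi}$ is such a determinant, of size at most $128d$.
\end{cor}

\begin{proof}
If $e=0$, take $k=1$. Otherwise take $k=\min\{e,\lceil16\rho^2\rceil\}$. Then $k\le17\rho^2$ and $k\le\rho\sqrt{17e}$. Since $\rho d=2mn$ and $e<2mn$, the second inequality gives $2kd\le4\sqrt{34}\,(mn)^{3/2}$. If $e\le mn$, then $\rho\le2$, so $k=64$ is allowed.
\end{proof}

\begin{rem}
\begin{enumerate}
\item The spaces $\Gamma_1^4$ and $\Gamma_2$ have the same dimension. If $MP$ has maximal rank, then $c=0$, and $M$ consists of $kd$ moving quadrics of bidegree $(m-1,n-1)$. Without base points, this gives $2k$ copies of the matrix of \cite{CGZ}.
\item If the $a_i$ have coefficients in a subfield of $\C$, such as $\mathbb{Q}$ or $\mathbb{R}$, then $Y$, $\Delta$ and $B$ are defined over that field. By Lemma \ref{L:adm}, $\xi$ and $M$ can be chosen over it as well.
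\item A parametrization of degree $n$ from $\proj{2}$ can be rewritten in bidegree at most $(n,n)$. The theorem applies to it with $\rho\le2n^2/d$.
\item The conclusion holds for every admissible $\xi$, and admissibility is a rank condition, so smaller values of $k$ can be tried first. We do not claim that $16\rho^2$ is sharp. We have not been able to decide whether $k$ can be bounded by an absolute constant.
\end{enumerate}
\end{rem}

\begin{exa}
Let $g_0,g_1\in R_{p,p}$ meet transversally in $2p^2$ points. Let $\mu\ge3$ and $q\ge1$, put $m=n=\mu p+q$, and let the $a_i$ be general elements of $\langle g_0,g_1\rangle^\mu$ of bidegree $(m,m)$. At each base point the ideal $I$ needs four generators, so it is not a local complete intersection. We have $e=2p^2\mu^2$ and $B=\C^{2p^2}$.

Thus $\xi$ is a choice of one $k\times k$ matrix $\xi_i$ for each base point. The space $\Gamma_1$ consists of the pairs $(\alpha,\beta)$ of $k$-tuples of forms of bidegree $(m-1,m-1)$ with the following property: at the $i$th base point they vanish to order at least $\mu-1$, and their Taylor terms of degree $\mu-1$ satisfy $\beta_{\mu-1}=\xi_i\alpha_{\mu-1}$.

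If $q=\mu p$, then $\rho=4/3$, and $k=29$ is allowed for all $\mu$ and $p$. If $\mu=3$ and $p=2q$, then $m=7q$, $e=72q^2>mn$ and $d=26q^2$, and $k=228$ is allowed for all $q$. In this second case the Hilbert--Burch resolution of $\langle g_0,g_1\rangle^3$ gives
\[
\dim Z=\dim H^1(P(H))=3\dim H^2\bigl(X,\OO(-q-1,-q-1)\bigr)=3q^2 .
\]
So no scalar matrix $\xi$ is admissible, and the conditions must vary from one base point to another.
\end{exa}

\end{document}
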